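\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

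\begin{document}

\title[The case of equality]{Milnor numbers and Euler obstruction:\\ the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a singular complete intersection, with singular locus of any dimension, the Milnor number of a function with isolated singularity is strictly larger than the absolute value of its Euler obstruction, unless both are zero. The bound is sharp in every codimension, and it extends to many spaces which are not complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a function with an isolated critical point on a nonsingular germ $(X,x_0)$ of dimension $d$. Its Milnor number $\mu(f)$ and its local Euler obstruction $\Eu_f(X,x_0)$, defined in \cite{BMPS}, agree up to the sign $(-1)^d$, since both count the Morse points into which $f$ splits \cite{Mi}. On a singular germ the two invariants separate. Seade, Tib\u ar and Verjovsky \cite{STV} compared them and proved that:
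\begin{enumerate}
\item[(a)] $(-1)^d\Eu_f(X,x_0)$ counts the Morse points of a Morsification which lie on $X_\reg$;
\item[(b)] $\mu(f)\ge(-1)^d\Eu_f(X,x_0)$ if $X$ has Milnor's property, for instance if $X$ is a complete intersection;
\item[(c)] this inequality is strict if $X$ is a complete intersection with an \emph{isolated} singular point at $x_0$.
\end{enumerate}

In case (c) the difference between the two sides is the Milnor number $\mu(l)$ of a general linear function, which is positive. When $\dim\Sing X>0$, the number $\mu(l)$ may vanish, and equality in (b) does occur. The difference is then a sum of non-negative contributions of the singular strata \cite{Ti,Ma1}. Later work has made the Morse numbers in this sum computable \cite{Za,MT}, and has extended (a) to pairs of functions \cite{DG} and to functions with non-isolated singularities \cite{Ma2,MRW}. These results do not tell whether some contribution must be non-zero.

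We settle the case of equality for all complete intersections. If $(X,x_0)$ is a singular complete intersection, then (Theorem \ref{t:main})
\begin{equation}\label{eq:intro}
\text{either}\quad \mu(f)=\Eu_f(X,x_0)=0,\quad\text{or}\quad \mu(f)\ge(-1)^d\Eu_f(X,x_0)+1.
\end{equation}
Thus a single function with $\mu(f)=|\Eu_f(X,x_0)|\neq0$ forces a complete intersection to be nonsingular. The constant $1$ cannot be increased, for any prescribed dimension $d\ge2$, embedding codimension and value of $|\Eu_f|$ (Example \ref{e:sharp}). Milnor's property alone does not imply \eqref{eq:intro} (Example \ref{e:fail}). On the other hand, if $\mu(f)$ is read as the top Betti number of the Milnor fiber, then \eqref{eq:intro} also holds for the hypersurface sections and the determinantal germs of \S\ref{ss:other}, with no assumption on the lower homology.

The idea is to watch the Lagrange multipliers of the critical points on $X_\reg$. They are unbounded near any limit of conormal vectors at a singular point. They also occur as symbols of sections of a local cohomology module, and we show that this makes them bounded wherever no singular stratum contributes to the characteristic cycle. The resulting statement on characteristic cycles is Theorem \ref{t:micro}. For hypersurfaces it can be deduced from known results, see Remark \ref{r:hyp}. To our knowledge it is new for non-isolated complete intersections of higher codimension.

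\section{Characteristic cycles and Lagrange multipliers}

Let $(X,x_0)\subset(\bC^N,x_0)$ be a reduced germ of pure dimension $d\ge1$ and codimension $p=N-d\ge 1$, represented in a small open set $U$. Fix a Whitney stratification with connected strata $W_0=\{x_0\},W_1,\dots,W_q$. Let $\Lambda$ and $\Lambda_i$ be the closures in $T^*U$ of the conormal bundles of $X_\reg$ and of $W_i$. Homology is taken with complex coefficients.

The perverse sheaf $\cP={}^p\cH^0(\bC_X[d])$ equals $\bC_X[d]$ when $X$ is a complete intersection. In general its characteristic cycle is
\begin{equation}\label{eq:cc}
\CC(\cP)=\Lambda+\sum_{W_i\subset\Sing X}\mu_i\Lambda_i,\qquad
\mu_i=\dim\tilde H_{d-\dim W_i-1}(L_i),
\end{equation}
where $L_i$ is the complex link of $W_i$; see \cite{Sch,Ma2}. We put
\[
\Lambda_\sing=\bigcup_{W_i\subset\Sing X,\ \mu_i>0}\Lambda_i .
\]

\begin{definition}\label{d:pres}
A \emph{presentation} of $(X,x_0)$ consists of a holomorphic map $A\colon(\bC^N,x_0)\to(\bC^r,y_0)$ and a reduced germ $(\Sigma,y_0)\subset(\bC^r,y_0)$ of pure codimension $p$, such that $X=A^{-1}(\Sigma)$ as sets and the open subset
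\[
X^\circ=\{x\in X\mid A(x)\in\Sigma_\reg\ \text{and $A$ is transverse to $\Sigma$ at $x$}\}
\]
of $X_\reg$ is dense in $X$. The presentation is \emph{degenerate} if
\[
T+\im\dd A_{x_0}\neq\bC^r
\]
for every limit $T$ of tangent spaces $T_{A(x)}\Sigma$ with $x\in X^\circ$, $x\to x_0$.
\end{definition}

The conormal bundle $\Lambda^\circ$ of $X^\circ$ is dense in $\Lambda$. For $(x,\xi)\in\Lambda^\circ$ there is a unique covector $\theta$ on $\bC^r$ which vanishes on $T_{A(x)}\Sigma$ and satisfies $\xi=\theta\circ\dd A_x$. We call it the \emph{multiplier} of $(x,\xi)$. Its components $\theta_1,\dots,\theta_r$ are holomorphic functions on $\Lambda^\circ$.

\begin{example}\label{e:ci}
Let $X$ be a complete intersection, with reduced ideal $(g_1,\dots,g_p)$. Then $A=(g_1,\dots,g_p)$ and $\Sigma=\{0\}\subset\bC^p$ form a presentation with $X^\circ=X_\reg$. The $\theta_j$ are the usual Lagrange multipliers, $\xi=\sum\theta_j\,\dd g_j$. By the Jacobian criterion, this presentation is degenerate exactly when $X$ is singular at $x_0$.
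\end{example}

We shall work with the algebraic local cohomology module $\cM=\cH^p_{[X]}(\cO_U)$, a regular holonomic $\cD_U$-module. Let us first describe it over $X_\reg$. In local coordinates $g_1,\dots,g_N$ with $X=\{g_1=\dots=g_p=0\}$, put $\delta=[1/g_1\cdots g_p]$. Every section is a finite sum
\[
u=\sum_{a\in\mathbb N^p}\varphi_a\,\partial_g^a\delta,\qquad
\partial_g^a\delta=(-1)^{|a|}a!\,\bigl[1/g_1^{a_1+1}\cdots g_p^{a_p+1}\bigr].
\]
It has \emph{order $\le k$} if it can be written with $|a|\le k$ only, that is, if the $(k+1)$-st power of the ideal of $X$ kills it. The sections of order $\le0$ form a line bundle $E$ on $X_\reg$. The \emph{symbol} of a section of order $\le k$ is the section of the pull-back of $E$ to the conormal bundle given by
\[
\sigma_k(u)\Bigl(x,\sum_{j\le p}\tau_j\,\dd g_j\Bigr)=\sum_{|a|=k}\varphi_a(x)\,\tau^a\,\delta .
\]
If $Q$ is a differential operator of order $m$ with principal symbol $\sigma(Q)$, then $Qu$ has order $\le k+m$, and
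\begin{equation}\label{eq:symb}
\sigma_{k+m}(Qu)=\sigma(Q)\,\sigma_k(u).
\end{equation}

Near the singular locus we need three known facts.
\begin{enumerate}
\item[(D1)] The de Rham complex of $R\Gamma_{[X]}\cO_U$ is $R\Gamma_X\bC_U[N]$, the Verdier dual of $\bC_X[N]$. Hence $\cM$ corresponds to the dual of $\cP$ under the Riemann--Hilbert correspondence, and its characteristic variety is $\Ch(\cM)=\Lambda\cup\Lambda_\sing$.
\item[(D2)] The intersection cohomology $\cD_U$-module $\cL$ of $X$ is a submodule of $\cM$, and $\cM/\cL$ is supported on $\Sing X$ \cite[\S8]{BK}.
\item[(D3)] The module $\cL$ underlies a pure Hodge module \cite[Theorem 3.21]{Sa2}. Its Hodge filtration $F$ is a good filtration, and $\gr^F\cL$ is Cohen--Macaulay over $\gr\cD_U$ \cite[Lemme 5.1.13]{Sa1}. Over $X_\reg$ this Hodge module is the direct image of the constant one. So, after a shift of indices, $F_k\cL$ consists there of the sections of order $\le k$.
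\end{enumerate}

Fix a presentation and a point $\omega=(x_0,\xi_0)\in\Lambda$. Let $R$ be the Noetherian local ring $\cO_{T^*U,\omega}$. Let $\Gamma$ be the $R$-module of germs at $\omega$ of holomorphic sections of the pull-back of $E$ to $\Lambda^\circ$. Its elements are defined on sets $\Omega\cap\Lambda^\circ$, with $\Omega$ a neighborhood of $\omega$, and no growth condition is imposed. A germ $u\in\cM_{x_0}$ which has order $\le k$ on $X^\circ$ near $x_0$ has a symbol $\sigma_k(u)\in\Gamma$.

\begin{lemma}\label{l:finite}
If $\omega\notin\Lambda_\sing$, then there is a finitely generated $R$-submodule $\Gamma_0\subset\Gamma$ which contains $\sigma_k(u)$ for every $k$ and every germ $u\in\cM_{x_0}$ of order $\le k$ on $X^\circ$.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous generators of $\gr^F\cL_{x_0}$ over $\gr\cD_{U,x_0}$, and let $\Gamma_0$ be generated by their symbols. By (D3) and \eqref{eq:symb}, we have $\sigma_k(u)\in\Gamma_0$ whenever $u\in F_k\cL_{x_0}$. We reduce to this case.

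Call $Q\in\cD_{U,x_0}$ \emph{elliptic} if $\sigma(Q)(\omega)\ne0$. Then $\sigma(Q)$ is a unit of $R$. By \eqref{eq:symb} we may therefore replace the pair $(u,k)$ by $(Qu,k+m)$, for any elliptic $Q$ of order $m$.

By (D2), the components of $\Ch(\cM/\cL)$ are components of $\Ch(\cM)$ lying over $\Sing X$. By (D1) they are contained in $\Lambda_\sing$, so they miss $\omega$. The class $\bar u$ of $u$ in $\cM/\cL$ generates a submodule whose characteristic variety is the common zero set of the principal symbols of the operators killing $\bar u$. One of these operators is thus elliptic, and we may assume that $u\in\cL_{x_0}$.

Now let $u\in F_j\cL_{x_0}$ with $j>k$, and let $v$ be its class in $\gr^F_j\cL_{x_0}$. Since $u$ has order $\le k<j$ on $X^\circ$, the section $v$ vanishes on $X^\circ$. It then vanishes on $X_\reg$, where $\gr^F_j\cL$ is locally free over $\cO_X$. Hence the zero set $Z\subset T^*U$ of the homogeneous ideal $\operatorname{Ann}(v)$ lies over $\Sing X$.

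A Cohen--Macaulay module has no embedded components. So by (D3), $Z$ is a (possibly empty) union of irreducible components of $\Ch(\cL)\subset\Ch(\cM)$. It follows that $Z\subset\Lambda_\sing$, and $\omega\notin Z$. Some homogeneous element of $\operatorname{Ann}(v)$, of degree $m$ say, is therefore non-zero at $\omega$. It is the symbol of an elliptic operator $Q$ of order $m$ with
\[
Qu\in F_{j+m-1}\cL_{x_0}.
\]
Replacing $(u,k)$ by $(Qu,k+m)$ lowers the excess $j-k$ by one. After finitely many steps we reach $u\in F_k\cL_{x_0}$.
\end{proof}

\begin{proposition}\label{p:bounded}
For any presentation of $(X,x_0)$ and any point $\omega=(x_0,\xi_0)$ of $\Lambda\setminus\Lambda_\sing$, the multiplier $\theta$ is bounded on $\Lambda^\circ$ near $\omega$.
\end{proposition}

\begin{proof}
Represent $\Sigma$ in a small neighborhood $V$ of $y_0$ with $A(U)\subset V$, and put $\cM_\Sigma=\cH^p_{[\Sigma]}(\cO_V)$. Functoriality of local cohomology gives a map
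\[
A^*\colon A^{-1}\cM_\Sigma\to\cM,
\]
which on \v Cech complexes is the substitution $y=A(x)$.

We compute it near a point $x\in X^\circ$. Let $t_1,\dots,t_p$ be part of a coordinate system at $A(x)$ with $\Sigma=\{t=0\}$. By transversality the functions $g_i=t_i\circ A$ are part of a coordinate system at $x$ with $X=\{g=0\}$. The map $A^*$ sends $\varphi\,[1/t_1^{a_1+1}\cdots t_p^{a_p+1}]$ to $(\varphi\circ A)\,[1/g_1^{a_1+1}\cdots g_p^{a_p+1}]$. So it sends sections of order $\le k$ to sections of order $\le k$, and it identifies the fibers at $A(x)$ and at $x$ of the two line bundles of sections of order $\le 0$. Moreover the multiplier of $\sum\tau_i\,\dd g_i$ is $\sum\tau_i\,\dd t_i$. Hence, for $w$ of order $\le k$,
\begin{equation}\label{eq:pull}
\sigma_k(A^*w)(x,\xi)=\sigma_k(w)\bigl(A(x),\theta(x,\xi)\bigr).
\end{equation}

The coherent sheaf $\mathcal{E}xt^p_{\cO_V}(\cO_\Sigma,\cO_V)$ maps naturally to $\cM_\Sigma$. Over $\Sigma_\reg$ its image is the line bundle of sections of order $\le0$. After shrinking $V$ and $U$, choose finitely many generators of this sheaf, with images $w_1,\dots,w_\nu$ in $\cM_\Sigma$. By \eqref{eq:pull} the vector
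\[
s=\bigl(\sigma_0(A^*w_1),\dots,\sigma_0(A^*w_\nu)\bigr)
\]
vanishes nowhere on $\Lambda^\circ$.

Fix $j\in\{1,\dots,r\}$. For every $n\ge 0$, the section $A^*(\partial_{y_j}^nw_i)$ of $\cM$ is defined on all of $U$ and has order $\le n$ on $X^\circ$. By \eqref{eq:symb} and \eqref{eq:pull}, its symbol is $\theta_j^n\,\sigma_0(A^*w_i)$. Lemma \ref{l:finite} gives
\[
\theta_j^n\,s\in\Gamma_0^{\oplus\nu}\qquad\text{for all }n\ge0 .
\]
Since $\Gamma_0^{\oplus\nu}$ is a Noetherian $R$-module, there are $n\ge 1$ and $c_0,\dots,c_{n-1}\in R$ such that $\theta_j^ns=\sum_{i<n}c_i\theta_j^is$. As $s$ has no zeros, we get
\[
\theta_j^n=c_{n-1}\theta_j^{n-1}+\dots+c_0
\]
on $\Lambda^\circ$ near $\omega$. The $c_i$ are bounded near $\omega$, and therefore so is $\theta_j$.
\end{proof}

\begin{theorem}\label{t:micro}
If $(X,x_0)$ has a degenerate presentation, then
\[
\Lambda\cap T^*_{x_0}U\subset\Lambda_\sing .
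\]
In particular, for a complete intersection, the whole part of $\Lambda$ lying over $\Sing X$ is contained in $\Lambda_\sing$.
\end{theorem}

\begin{proof}
Suppose that $\omega=(x_0,\xi_0)\in\Lambda\setminus\Lambda_\sing$. By Proposition \ref{p:bounded} there are a neighborhood $\Omega$ of $\omega$ and a constant $C$ with $\|\theta\|\le C$ on $\Omega\cap\Lambda^\circ$. Choose points $(x_n,\xi_n)\in\Omega\cap\Lambda^\circ$ tending to $\omega$, such that the spaces $T_n=T_{A(x_n)}\Sigma$ have a limit $T$.

By degeneracy, some covector $\eta$ of norm $1$ vanishes on $T+\im\dd A_{x_0}$. Choose covectors $\eta_n\to\eta$ with $\eta_n$ vanishing on $T_n$, and put
\[
\xi_n'=\xi_n+(2C+1)\,\eta_n\circ\dd A_{x_n}.
\]
Then $(x_n,\xi_n')\in\Lambda^\circ$. These points still tend to $\omega$, because $\eta\circ\dd A_{x_0}=0$. Their multipliers $\theta(x_n,\xi_n)+(2C+1)\eta_n$ have norm greater than $C$ for large $n$, which is a contradiction.

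The last assertion follows by applying Example \ref{e:ci} at each singular point.
\end{proof}

\begin{remark}\label{r:hyp}
For a hypersurface $X=\{g=0\}$ there is a shorter argument. By Ginsburg \cite{Gi} and Brian\c con, Maisonobe and Merle \cite{BMM}, $\Ch(\cM)$ is the part over $X$ of the relative conormal space of $g$. Over $\Sing X$ this is the cone on the exceptional divisor of the Jacobian blow-up, so it has pure dimension $N$ and equals $\Lambda_\sing$.

This argument depends on Thom's condition, which can fail when $p\ge2$. For $g=(xy-zw,\,w)$ on $\bC^4$, the zero fiber is reduced, yet every covector over the $z$-axis is a limit of conormals to the fibers.
\end{remark}

\begin{remark}
Three earlier results are close to the above proof. The control of the order of a section by generic points of the characteristic variety goes back to Kashiwara and Kawai \cite{KK}. Musta\c t\u a and Popa \cite{MP} showed that the Hodge and order filtrations on the local cohomology of a complete intersection coincide only in the smooth case, and Theorem \ref{t:micro} may be viewed as a microlocal counterpart of this fact. Gaffney and Massey \cite{GM} and Kleiman and Thorup \cite{KT} showed that, for a complete intersection, the part of $\Lambda$ over $\Sing X$ has codimension one. Their statement concerns $\Lambda$ alone, whereas we need the non-vanishing of the topological multiplicities $\mu_i$.

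For a different mechanism that forces extra components in a characteristic cycle, see \cite{Br}. Note also that Theorem \ref{t:micro} is false with intersection cohomology in place of $\cP$: for the node $\{xy=0\}$ one has $\Ch(\cL)=\Lambda$. Functions without vanishing cycles for $\cL$ are studied in \cite{DP}.
\end{remark}

\section{Milnor numbers}

Let $f\colon(X,x_0)\to(\bC,0)$ have an isolated singularity with respect to the stratification. Denote by $\tilde f$ an extension of $f$ to $U$, and by $M_f$ the Milnor fiber of $f$. We put
\[
\mu(f)=\dim\tilde H_{d-1}(M_f).
\]
If $X$ is a complete intersection, then it has Milnor's property: the reduced homology of $M_f$ is concentrated in degree $d-1$. In that case $\mu(f)$ is L\^e's Milnor number \cite{Le}.

The graph of $\dd\tilde f$ meets $\bigcup_i\Lambda_i$ only at the point $\omega_f=(x_0,\dd\tilde f_{x_0})$. Let $\alpha$ and $\alpha_i$ be its local intersection numbers there with $\Lambda$ and $\Lambda_i$. They are non-negative, and each is positive exactly when $\omega_f$ lies on the corresponding variety. We have $\alpha_0=1$, and for $i>0$ the number $\alpha_i$ counts the Morse points on $W_i$ in a Morsification of $f$. By \cite[Proposition 2.3 and Remark 2.5]{STV} or \cite[Corollary 5.4]{BMPS},
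\[
\alpha=(-1)^d\Eu_f(X,x_0)=|\Eu_f(X,x_0)|.
\]

The index theorem \cite{Gi,Sab} says that the dimension of the space of vanishing cycles of a perverse sheaf at an isolated critical point is the intersection number of its characteristic cycle with the graph of $\dd\tilde f$. The shifted vanishing cycle functor commutes with perverse cohomology, so for $\cP$ this space is $\tilde H^{d-1}(M_f)$. By \eqref{eq:cc} we get
\begin{equation}\label{eq:index}
\mu(f)=(-1)^d\Eu_f(X,x_0)+\sum_{W_i\subset\Sing X}\mu_i\alpha_i .
\end{equation}
This known formula is also the degree $d-1$ part of the bouquet decomposition \cite{Ti,Ma1,MT} used in \cite{STV}. The term of the stratum $W_0$ is $\mu_0=\mu(l)$.

\subsection{Complete intersections}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $(X,x_0)$ be a singular complete intersection or, more generally, a germ with a degenerate presentation. Let $f$ have an isolated singularity at $x_0$.
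\begin{enumerate}
\item[(i)] If $\omega_f\notin\Lambda_\sing$, then $\mu(f)=\Eu_f(X,x_0)=0$.
\item[(ii)] If $\omega_f\in\Lambda_\sing$, then $\mu(f)\ge(-1)^d\Eu_f(X,x_0)+1$.
\end{enumerate}
In particular, $\mu(f)=(-1)^d\Eu_f(X,x_0)$ if and only if $\mu(f)=0$.
\end{theorem}

\begin{proof}
If $\omega_f\notin\Lambda_\sing$, then the sum in \eqref{eq:index} is zero. By Theorem \ref{t:micro} we also have $\omega_f\notin\Lambda$, so $\alpha=0$. This proves (i). If $\omega_f\in\Lambda_\sing$, then $\mu_i\alpha_i\ge1$ for some stratum $W_i\subset\Sing X$, and (ii) follows from \eqref{eq:index}.
\end{proof}

Thus the vanishing of $\mu(f)$ is decided by the singular strata alone. For instance, suppose that the complex link of $X$ at $x_0$ is acyclic. If a Morsification has a Morse point on $X_\reg$, then it also has one on a singular stratum of positive dimension.

\begin{corollary}\label{c:smooth}
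A complete intersection $(X,x_0)$ is nonsingular if and only if it carries a function $f$ with isolated singularity such that $\mu(f)=|\Eu_f(X,x_0)|\ne0$.
\end{corollary}

\begin{proof}
On a nonsingular germ, take a Morse function. On a singular one, Theorem \ref{t:main} excludes such a function.
\end{proof}

\begin{corollary}
Let $(X,x_0)$ be a singular complete intersection and let $\mu(f)>0$. In any holomorphic deformation $f_t$ of $f$, for all small $t$, the function $f_t$ has a point of positive Milnor number on $\Sing X$ near $x_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $\omega_f\in\Lambda_i$ for some $W_i\subset\Sing X$ with $\mu_i>0$. By conservation of number, the graph of $\dd\tilde f_t$ meets $\Lambda_i$ over some point $x_t\in\overline{W_i}$ close to $x_0$. This is an isolated singularity of $f_t$, and by the index theorem its Milnor number is at least $\mu_i$.
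\end{proof}

\subsection{Other spaces}\label{ss:other}

Milnor's property played no role in the proofs. Here are two further classes of germs to which Theorem \ref{t:main} applies. We write $\mathfrak m$ for the maximal ideal of $\cO_{\bC^N,x_0}$.

\begin{corollary}
The alternative \eqref{eq:intro} holds for every function with isolated singularity on $(X,x_0)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is the reduction of $Z\cap\{g=0\}$, where $Z\subset\bC^N$ is any reduced germ of pure dimension $d+1$, $g\in\mathfrak m^2$, and the intersection is generically reduced of pure dimension $d$.
\item[(ii)] $X$ is the reduction of $A^{-1}(\Sigma)$, where $\Sigma\subset\bC^r$ is reduced of pure codimension $p$, the preimage is generically reduced of pure codimension $p$, and $\rank\dd A_{x_0}<p$. This covers the generically reduced determinantal and Pfaffian germs of the expected codimension whose matrix has entries in $\mathfrak m^2$.
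\end{enumerate}
If moreover $X$ has an isolated singularity, then its complex link has non-zero reduced homology in degree $d-1$, and $\mu(f)>|\Eu_f(X,x_0)|$ for every $f$.
\end{corollary}

\begin{proof}
In case (i), take $A=(\mathrm{id},g)\colon\bC^N\to\bC^N\times\bC$ and $\Sigma=Z\times\{0\}$. In both cases, generic reducedness in codimension $p$ implies that $X^\circ$ is dense, so we have a presentation.

In case (i), every limit $T$ lies in $\bC^N\times\{0\}$, and so does $\im\dd A_{x_0}$. In case (ii), we have $\dim(T+\im\dd A_{x_0})\le r-p+\rank\dd A_{x_0}<r$. Both presentations are therefore degenerate, and Theorem \ref{t:main} applies.

Finally, $(x_0,0)\in\Lambda$, so $\Lambda_\sing$ is non-empty by Theorem \ref{t:micro}. If $\Sing X=\{x_0\}$, this means that $\mu_0>0$, and we conclude by \eqref{eq:index}.
\end{proof}

\section{Further remarks}

The strictness in Theorem \ref{t:main} need not come from the complex link at $x_0$, as it does for isolated singularities. Let $X=\{xy=0\}\subset\bC^3$, whose complex link at the origin is contractible. The function $z$ has $\mu=\Eu_z=0$. For $f=x^a+y^b+z^2$ with $a,b\ge2$, the two planes carry $a-1$ and $b-1$ Morse points, so $\Eu_f(X,0)=a+b-2$. The Milnor fiber consists of two connected curves meeting in two points, so $\mu(f)=a+b-1$. The extra vanishing cycle comes from the Morse point on the $z$-axis.

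The next example shows that the difference can equal $1$ in any embedding codimension.

\begin{example}\label{e:sharp}
For $p\ge1$, let $X\subset\bC^{p+2}$ be defined by
\[
w_i(x-w_i^2)=0\quad(1\le i\le p-1),\qquad xz=y^2-\sum_i w_i^2 .
\]
The set $X\cap\{x=0\}$ is the $z$-axis $Z$. Where $x\ne0$, the Jacobian matrix with respect to $(w_1,\dots,w_{p-1},z)$ is triangular, with diagonal entries in $\{x,-2x\}$. So $X$ is a reduced complete intersection surface, smooth outside $Z$. All the equations lie in $\mathfrak m^2$, so its embedding codimension at the origin is $p$.

The components of $X$ at the origin are the cone $Y=\{w=0,\ xz=y^2\}$ and the smooth sheets parametrized by $(\tau,z)$ as follows:
\[
x=\tau^2,\qquad w=\tau\varepsilon,\qquad y=\pm\tau\sqrt{z+\textstyle\sum\varepsilon_i^2},\qquad
\varepsilon\in\{0,1,-1\}^{p-1}\setminus\{0\}.
\]
Any two components meet exactly along $Z$.

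Take $f=z+x^k$ with $k\ge1$. It is a submersion on $Z$ and on each sheet. On the double cover $(x,y,z)=(s^2,st,t^2)$ of $Y$ it becomes $t^2+s^{2k}$. Hence $f$ has an isolated singularity.

The curve $M_f\cap Y$ is the quotient of the Milnor fiber of $t^2+s^{2k}$ by a free involution. It is connected, with Euler characteristic $1-k$, so its first Betti number is $k$. Each sheet adds a disc, attached at the single point $M_f\cap Z$. Thus $\mu(f)=k$.

The sheets contribute nothing to $\alpha$, and $Y$ is an $A_1$ singularity, whose complex link has first Betti number $1$. Formula \eqref{eq:index} applied to $Y$ gives $\alpha=k-1$. Therefore
\[
\mu(f)=k,\qquad \Eu_f(X,0)=k-1 .
\]
Passing to $X\times\bC^{d-2}$, and adding to $f$ the squares of the new variables, changes neither $\mu(f)$ nor $|\Eu_f|$. So Theorem \ref{t:main} is sharp for every $d\ge2$, every $p\ge1$ and every value of $|\Eu_f|$.
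\end{example}

The inequality of \cite{STV} holds on all spaces with Milnor's property. The strict inequality needs more.

\begin{example}\label{e:fail}
Let $X\subset\bC^4$ be the image of $n(s,t)=(s,t^2,t^3,st)$. This map is finite and injective, and it is an immersion outside the origin. So $X$ has an isolated singular point and is homeomorphic to $\bC^2$. For any $f$ with isolated singularity, $M_f$ is homeomorphic to the Milnor fiber of $f\circ n$. Hence $X$ has Milnor's property and $\mu(f)=\mu(f\circ n)$.

For a general linear form $l$ and small $\lambda\ne0$, the origin is not a critical point of $(f+\lambda l)\circ n$. All the Morse points therefore lie on $X_\reg$, and $\mu(f)=\Eu_f(X,0)$ for \emph{every} $f$. When $f\circ n=s^2+t^2$, both numbers equal $1$.

There are also normal Cohen--Macaulay examples. On $X=\bC^3/\{\pm1\}$, let $f$ be induced by $x^4+y^4+z^4$, which has Milnor number $27$. Then $M_f$ has Euler characteristic $28/2=14$ and reduced rational homology only in degree $2$, so $\mu(f)=13$. Adding a small general quadratic form leaves one Morse point at the origin and $13$ pairs elsewhere. So $|\Eu_f(X,0)|=13$ as well.
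\end{example}

Our proof uses equations which are generically reduced. We do not know whether \eqref{eq:intro} holds for all singular set-theoretic complete intersections.

\end{document}
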